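\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\T}{{\cal T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[]{Nuclear suppression of heavy quarks and single electrons
from the light quark radiation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far the induced gluon radiation of light quarks determines that of
heavy quarks when the plasma is not specified. In the light-cone path integral
approach we construct an average over quark energies that depends only on the
parton masses, the kinematics and the path length. At first order in opacity it
converts the light quark spectrum into the heavy quark one exactly. To all
orders it gives a lower and an upper bound on the energy-averaged heavy quark
spectrum. The bounds hold for any density profile, for a wide class of screened
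potentials, and beyond the soft gluon approximation. For a power-law light
quark spectrum of the strength seen at the LHC they differ by about 12\% at
typical gluon momenta. For such spectra the first-order relation also shows that
the mass ordering of the suppression is reversed at high energy precisely when
the light quark quenching exponent falls faster than $E^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}
Leptons from charm and bottom decays are strongly suppressed in central
$AA$-collisions at RHIC \cite{RHIC} and at the LHC \cite{ALICE_e,ATLAS_R}.
In pQCD their suppression and that of light hadrons have a common origin, mainly
induced gluon emission in the quark-gluon plasma (QGP) \cite{GW,BDMPS,LCPI}.
The quark mass changes this emission in a complicated way. It reduces the
radiation in a thick medium \cite{DK}, but may increase it in a thin one
\cite{ASW,AZ}.

Zakharov \cite{Z13} showed numerically, within the light-cone path integral
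(LCPI) approach, that the coupling fitted to light hadrons also describes the
electron $R_{AA}$ and $v_2$. He argued, and checked for one pair of potentials,
that after such a fit the result depends little on the model of the QGP.
Later analyses follow the same route: a model of the medium is calibrated on
light hadrons and then applied to heavy flavors. A recent example is the
Bayesian analysis \cite{CUJET}, made at first order in opacity. Accurate
methods now exist for summing the rescatterings in a given potential
\cite{IOE,AAD,RC}. The scaling approach of \cite{Arleo} needs no detailed
medium, but fits a separate energy loss scale for the heavy hadrons and does
not calculate the mass effect. To our knowledge, none of these works relates
heavy to light flavors in a way that is independent of the potential. Thus it
is not known how much the heavy flavor prediction can vary among all media that
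act in the same way on light quarks.

Here we answer this question for the radiative mechanism. We eliminate the
potential and the density profile, and bound the heavy quark spectrum from both
sides by the light quark spectrum alone. The bounds, given in (\ref{main}),
include all rescatterings, the finite size of the QGP, and the quark and gluon
masses. They coincide at first order in opacity.

Three known ideas enter the derivation. A screened potential can be represented
by a Poisson gas of Gaussian centers, each configuration of which is an
oscillator problem. This was developed for soft gluons by Rodr\'iguez Calvo
\cite{RC}. The oscillator problem reduces to an ordinary differential equation,
as in Arnold's formula \cite{Arnold}. Finally, an average over energy moves the
problem to complex energies, as in the smearing of Poggio, Quinn and Weinberg
\cite{PQW}. What is new is the comparison of different masses that these ideas
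make possible.

\section{Main features of the model}
We consider a quark of mass $m$ and energy $E$, produced at $z=0$, with path
length $L$ in the QGP. For a gluon with fractional momentum $x$ we put
\beq
M=Ex(1-x)\,,\qquad \epsilon^2=m^2x^2+m_g^2(1-x)\,.
\eeq
The labels $q$, $Q$ and $0$ refer to a light quark, a heavy quark, and
$\epsilon=0$. Only the inequality $\epsilon_Q>\epsilon_q$ matters for the bounds.
The LCPI spectrum is the overlap of the vacuum and in-medium wave functions of
the $qg$ pair, weighted with the three-body cross section $\sigma_3$
\cite{LCPI,AZ}. We write these functions as $f/\rho$ and $h/\rho$, where $\rho$
is the transverse size, and use $u=\rho^2$ and $v=n\sigma_3/2$, with $n$ the
density of the medium. Then
\beq
\frac{dP}{dx}=\frac{\alpha_sP_q^g(x)}{\pi}\int_0^Ldz\,{\rm Re}\,F(z,-iM)\,,
\label{spec}
\eeq
\beq
F(z,\mu)=\int_0^\infty\frac{du}{u}\,v(u,z)f(u)h(u,z)\,,\qquad
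f=\epsilon\rho K_1(\epsilon\rho)\,,
\label{F}
\eeq
where $P_q^g=C_F[1+(1-x)^2]/x$. The Schr\"odinger equation takes the form
\beq
\fl \frac{\partial h}{\partial z}=\left[\frac{2u}{\mu}\frac{\partial^2}{\partial u^2}
-\kappa-v\right]h\,,\qquad \kappa=\frac{\epsilon^2}{2\mu}\,,\qquad
h(0,z)=1\,,\quad h(u,0)=0\,.
\label{h}
\eeq
As in \cite{Z13}, the parton masses are constant and the helicity-flip term is
omitted. The coupling at the emission vertex is fixed. The coupling in $v$ may run.

Our only assumption about the medium is that
\beq
v(u,z)=\int_0^\infty\Pi_z(d\eta)\left(1-e^{-\eta u}\right)\,,\qquad \Pi_z\ge0\,,
\label{class}
\eeq
with $v\le Cu^\delta$ for some $0<\delta<1$. The dependence on $z$ and $x$ is
arbitrary. To see what this covers, write the kernel of the dipole cross section
$\sigma(\rho)$ as $\int_0^\infty da\,c(a)e^{-aq^2}$. Then
$\sigma_3=[9\sigma(\rho)+9\sigma((1-x)\rho)-\sigma(x\rho)]/8$ equals
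\beq
\sigma_3=\frac{\pi}{8}\int_0^\infty\frac{da}{a}
\left[9c(a)+9c((1-x)^2a)-c(x^2a)\right]\left(1-e^{-u/4a}\right).
\eeq
The first bracket is non-negative if $c$ is non-negative and non-decreasing.
This is so for the HTL kernel $1/[q^2(q^2+m_D^2)]$ \cite{AGZ}. It remains so when
the kernel is multiplied by $\alpha_s^2(q^2)$ with
$\alpha_s\propto1/\ln[(q^2+q_0^2)/\Lambda_{QCD}^2]$, $q_0>\Lambda_{QCD}$, since this
factor is itself a positive superposition of exponentials. The static kernel
\cite{GW} and the HTL kernel with a magnetic mass have $c\ge0$. They satisfy
(\ref{class}) once the $1/N_c^2$ term $\sigma(x\rho)$ is dropped. At small $\rho$
and $x<1/2$ that term is a correction of a few per cent at most.

For independent gluon emission and a production spectrum
$d\sigma/dE\propto E^{-N-1}$, the quenching factor on a given path is $e^{-S}$
\cite{BDMS}, with the quenching exponent
\beq
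S(E)=\int_0^1dx\,\left[1-(1-x)^N\right]\frac{dP}{dx}\,.
\label{S}
\eeq
For scale-independent fragmentation the electron modification factor is
\beq
R^e_{AA}(p_T)=\int d\pi\,\exp\left[-S_Q(p_T/z_e)\right].
\label{Re}
\eeq
Here $d\pi$ is the normalized distribution in $pp$-collisions of the flavor
$Q=c,b$ and of the momentum fraction $z_e$ taken by the electron, times the
distribution of the paths.

At fixed $x$ the spectrum has no definite ordering in the mass, because the
in-medium wave function oscillates \cite{AZ}. We remove the oscillations by
averaging over the quark energy,
\beq
\overline G(E)=\frac2\pi\int_0^\infty dE'\,\frac{E\,G(E')}{E^2+E'^2}\,.
\label{smear}
\eeq
The weight is normalized and symmetric in $\ln(E'/E)$. A power $E^{-s}$ with
$0<s<1$ is simply divided by $\cos(\pi s/2)$. In Appendix A we show that
\beq
\overline{\frac{dP}{dx}}=\frac{\alpha_sP_q^g(x)}{\pi}\,I(L,M)\,,\qquad
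I(L,\mu)=\int_0^Ldz\,F(z,\mu)\,.
\label{Poisson}
\eeq
Thus $F$ at real $\mu>0$ is the averaged emission rate. The function $F_q$ is
known if the light quark spectrum is known as a function of energy and length.

\section{Analytical results and comparison with the data}
We first define the operation that turns a light quark into a heavy one.
Kent \cite{Kent} proved that for $a>b>0$ the ratio
$aK_1(a\sqrt u)/[bK_1(b\sqrt u)]$ is the Laplace transform of a probability
distribution. So there is a random variable $Y\ge0$ with
\beq
\av{e^{-Yu}}=f_Q(u)/f_q(u)\,.
\label{Y}
\eeq
For given $Y$ let $A$ have the distribution function
\beq
{\rm Prob}(A\le a)=\exp\left[\frac{\epsilon_q^2}{4a}-\frac{\epsilon_Q^2}{4(a-Y)}\right],
\qquad a\ge\frac{\mu}{2z}+Y\,,
\label{A}
\eeq
and zero for smaller $a$. It increases with $a$ because $\epsilon_Q>\epsilon_q$.
We put
\beq
(\T G)(z,\mu)=\av{G(z,2zA)}.
\label{T}
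\eeq
Since $2zA\ge\mu$, this is an average over higher quark energies at the same $x$
and $z$. It contains no property of the medium.

For $\epsilon_q=0$ the definition simplifies to
\beq
\fl (\T G)(z,\mu)=\av{G(z,\mu/w)},\qquad
\frac1w=\max\left(1,\frac{\xi}{e_1}\right)+\frac{\xi}{e_2}\,,\qquad
\xi=\frac{\epsilon_Q^2z}{2\mu}\,,
\label{w}
\eeq
where $e_{1,2}$ are independent exponential variables of unit mean. The mean of
$w$ is expressed through the exponential integrals,
\beq
W(\xi)=\av w=\frac2\xi\left[\frac16-E_3(\xi)+E_4(\xi)\right],\qquad W(0)=1\,.
\label{W}
\eeq
We also need a measure of the rescatterings built from the light quark rate,
\beq
\frac1{Z(z,\mu)}=\frac1z\int_0^zdz'\exp\left[-\int_{z'}^zdz''\,
\frac{F_q(z'',\mu)}{W(\epsilon_q^2z''/2\mu)}\right].
\label{Z}
\eeq

Our main result, proved in Appendix B, is the following. {\it For every medium
of the class (\ref{class}), for all $x$, $z$ and $\mu>0$, and to all orders in
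opacity,}
\beq
\T F_q\;\le\;F_Q\;\le\;\min\left\{F_q\,,\ \T(ZF_q)\right\}.
\label{main}
\eeq
{\it At first order in opacity $F_Q=\T F_q$ exactly.}

The potential, the Debye mass and the temperature profile do not appear in
(\ref{main}). The lower bound is linear in the spectrum, so it does not contain
$\alpha_s$ either. In the upper bound $\alpha_s$ enters only through $Z$.
In a dilute medium $Z\to1$, and both bounds are saturated for every potential.

Since $F$ is analytic in $\mu$, the first-order equality also fixes the spectrum
without averaging. At this order, any two media with the same light quark
spectrum have the same heavy quark spectrum at every energy. This turns the
observation of \cite{Z13} on static and dynamical potentials into an exact
statement, and (\ref{main}) limits its violation by multiple scattering.

A cruder result of the same proof needs no knowledge of the energy dependence:
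\beq
W(\epsilon_Q^2z/2\mu)\le F_Q/F_q\le1\,.
\label{crude}
\eeq
For example, $W(0.1)=0.76$ and $W(1)=0.29$. The right inequality shows that the
enhancement found in \cite{AZ} never survives the averaging (\ref{smear}), in
any medium of our class.

The weight in (\ref{S}) is positive. Integrating (\ref{main}) over $z$ and $x$
therefore gives, on each path,
\beq
S_Q^-\le\overline{S_Q}\le S_Q^+\le\overline{S_q}\,,
\eeq
where $S_Q^\mp$ are computed from the two sides of (\ref{main}). The functional
$\ln\int d\pi\,e^X$ is convex in $X$, and (\ref{smear}) commutes with a rescaling
of the energy. Hence (\ref{Re}) gives
\beq
\overline{\ln R^e_{AA}}(p_T)\ge\ln\int d\pi\,\exp\left[-S_Q^+(p_T/z_e)\right].
\label{ebound}
\eeq
This limits the radiative suppression of electrons by light quark quantities,
with the path length fluctuations included. The opposite bound, with $S_Q^-$,
follows only if the spread of $S_Q$ under $d\pi$ is neglected.

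To see how narrow the bounds are, we take $\epsilon_q=0$ and a light quark
spectrum of the form
\beq
I_q(z,\mu)\propto z^\beta\mu^{-s}\,,\qquad 0<s<1\,,\quad\beta>0\,.
\label{power}
\eeq
Then $\T F_q=\av{w^s}F_q$, and the upper bound can be sharpened (Appendix C).
With $I_Q^-=\int_0^Ldz\av{w^s}F_q$ one obtains
\beq
1\le\frac{I_Q}{I_Q^-}\le\frac{e^{\gamma I_q}-1}{\gamma I_q}\,,\qquad
\gamma=\frac{s\beta}{1+\beta}\,.
\label{width}
\eeq
For $s=\beta=1/2$ the right side is $1.09$ at $I_q=1$ and $1.19$ at $I_q=2$,
whatever the quark mass. The bounds separate in a thick medium, where $I_q\gg1$.

For the law (\ref{power}) the function $\T F_q$ can be continued back to the
physical energies. It defines a heavy quark spectrum that is exact at first
order in opacity, and whose averaged error at all orders is limited by
(\ref{width}). In the soft gluon approximation the ratio $r=S_Q/S_q$ for this
spectrum depends on one variable,
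\beq
\zeta=\frac{m^2L}{2NE}\,.
\eeq
We show in Appendix C that $r<1$ for all $\zeta$ if $s\le1/2$, and that at small
$\zeta$
\beq
r=1-\frac{\pi s(1+s)\beta}{2(s+\beta)}\,\frac{\cot\pi s}{\cos(\pi s/2)}\,\zeta^s
+O(\zeta\ln\zeta)\,.
\label{order}
\eeq
For $s>1/2$ the correction is positive. Thus, in this approximation, heavy quarks
become more strongly quenched than light ones at high energy if and only if
$S_q$ falls faster than $E^{-1/2}$. The cases studied in \cite{AZ} correspond to
the limit $s\to1$. The criterion ties the sign of the mass effect to the slope
of the light quark suppression.

For $s=\beta=1/2$ we find
\begin{eqnarray}
\fl r=1-\frac{\zeta}{12}\left[\ln\frac1\zeta+4\ln2+\frac13-\frac\pi2\right]
+O(\zeta^2\ln\zeta)\,,\label{small}\\
\fl r=\frac{3\pi\sqrt2}{256\sqrt\zeta}\left[\left(\ln\zeta+4\ln2+\frac12\right)^2
+\frac{3\pi^2-7}{4}\right]+O(\zeta^{-5/2})\label{large}
\end{eqnarray}
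at small and large $\zeta$, respectively. At $\zeta=1$ they give $0.87$ and $0.85$.

We now make a rough comparison with the data, using only these formulas.
In 0--5\% Pb+Pb collisions at $2.76$ TeV the charged hadron $R_{AA}$ rises from
$0.13$ at 6--7 GeV to about $0.4$ above 30 GeV \cite{ALICE_h}. For a single path
length this corresponds to $s\approx1/2$, and to $R_{AA}\approx0.19$ at 10 GeV.
We take $\beta=s$, as for a density falling like $1/z$ with fixed screening.
We assume that hadrons and electrons at 10 GeV come from partons with $E=20$ GeV,
that quarks and gluons contribute equally to the hadrons in $pp$-collisions, and
that $S_g=9S_q/4$. This gives $S_q\approx1.17$.

For $N=5$, $L=5$ fm, $m_c=1.2$ GeV and $m_b=4.75$ GeV one has $\zeta_c=0.18$ and
$\zeta_b=2.85$. Then $r_c\approx0.95$ and $r_b\approx0.75$, and the quenching
factors are $0.33$ and $0.42$. With a bottom share of 60\% we obtain
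$R_{AA}^e\approx0.38$. No coupling or temperature has been fitted. ALICE finds
that in central collisions the electron $R_{AA}$ falls below $0.4$, with a
suppression of up to a factor of four in the range 3--18 GeV \cite{ALICE_e}.
Our estimate has the right size and lies on the side of weaker suppression.

For a weak anisotropy $v_2\propto L\,\partial S/\partial L$. At equal quark
energies the heavy-to-light ratio of $v_2$ is then $r+2\zeta\,dr/d\zeta$, which is
$0.88$ for charm and $0.53$ for bottom. ATLAS observes this ordering of charm and
bottom in the decay muons \cite{ATLAS_v}.

For $\alpha_s=0.4$ the value $S_q=1.17$ corresponds to $I_q\approx1.4$ at the
typical momentum fraction $x=1/N$. There the two bounds in (\ref{width}) differ
by 12\%. The estimate itself is less accurate than this. It neglects the gluon
mass and uses the soft gluon approximation at a moderate $N$. It also ignores the
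path length fluctuations, which affect the value of $s$ inferred from the data.
It is an illustration of (\ref{main}), and not a fit.

\section{Summary}
We have shown that the link between light and heavy flavor quenching, found
numerically in particular models, follows from the structure of the LCPI
equation. At first order in opacity the heavy quark spectrum is an explicit
linear transform of the light quark one. To all orders the same transform gives
the bounds (\ref{main}), which contain neither the potential nor the density
profile. They lead to the limit (\ref{ebound}) on the electron suppression.
For power-law spectra we have obtained the width of the allowed band, closed
formulas for the charm and bottom quenching exponents, and a criterion for the
reversal of the mass ordering.

The all-order bounds apply to the energy average (\ref{smear}), and we have not
proved them at a fixed energy. The average gives the weight
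$(2/\pi)\arctan(E_{min}/E)$ to energies below $E_{min}$, where the LCPI formula
is only an extrapolation. Their input is the light quark spectrum, whose
extraction from hadron data requires further assumptions. Collisional energy
loss and the running of the coupling at the emission vertex are not included.
In particular, our results do not cover bottom quarks at low momenta, where
collisions are important \cite{Z13}. Lepton data at higher $p_T$, together with
the slope of the hadron $R_{AA}$ in the same range, would give the cleanest test.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: One gluon spectrum at complex energy}
We may assume that $\Pi_z$ has finite total weight. The general case follows by
removing $\eta<\eta_0$ and letting $\eta_0\to0$, since the estimates below do not
depend on $\eta_0$. Define
\beq
\psi_z(\lambda)=\int_0^\infty\frac{du}{u}\,v(u,z)e^{-\lambda u}
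=\int\Pi_z(d\eta)\ln(1+\eta/\lambda)\,.
\label{psi}
\eeq
For $\lambda>0$ this function is decreasing, convex in $\ln\lambda$, and at most
$C\Gamma(\delta)\lambda^{-\delta}$. It also satisfies
\beq
\psi_z(k\lambda)\ge\psi_z(\lambda)/k\qquad(k\ge1)\,.
\label{scale}
\eeq

Let $(z_i,\eta_i)$ be Poisson points with intensity $dz\,\Pi_z(d\eta)$. For
$0<t\le z$ let $\phi$ solve
\beq
\fl \mu\phi''(z')=2\sum_i\eta_i\delta(z'-z_i)\phi(z')\,,\qquad
\phi(z-t)=0\,,\quad\phi'(z-t)=1\,,
\label{phi}
\eeq
and put $\lambda_t=\mu\phi'(z)/2\phi(z)$. Keep the starting point $z-t$ fixed and
increase $z$. Between the points $d\lambda/dz=-2\lambda^2/\mu$, and at a point
$\lambda$ jumps by $\eta_i$. Acting on $e^{-\lambda u}$, the first rule reproduces
$(2u/\mu)\partial_u^2$. The second, after averaging, reproduces $-v$.
Hence $H_t=\av{e^{-\lambda_tu}}$ solves (\ref{h}) with $\kappa=0$ and zero initial
data at $z-t$. Direct substitution then shows that
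\beq
h=e^{-\kappa z}H_z+\int_0^zdt\,\kappa e^{-\kappa t}H_t\,.
\label{hrep}
\eeq
The integral representation of $K_1$ gives
\beq
f(u)=\av{e^{-B'u}},\qquad {\rm Prob}(B'\le b)=e^{-\epsilon^2/4b}\,.
\label{B}
\eeq
Inserting these in (\ref{F}) and integrating by parts in $t$, we obtain
\beq
F(z,\mu)=\int_0^zdt\,e^{-\kappa t}\av{\psi_z'(\lambda_t+B')\,\partial_t\lambda_t}.
\label{Frep}
\eeq
The Wronskian of (\ref{phi}) gives $\partial_t\lambda_t=-\mu/2\phi^2(z)$.

Let ${\rm Re}\,\mu\ge0$, $\mu\ne0$. The ratio $y=\phi/\phi'$ grows by $dz$ between
the points, and at a point $1/y$ jumps by $2\eta_i/\mu$. So $y$ stays in the sector
spanned by $1$ and $\mu$. The opening of this sector is at most $\pi/2$, and
therefore the jumps reduce $|y|$. It follows that $|y|\le t$,
${\rm Re}\,\lambda_t\ge0$ and $|\lambda_t|\ge|\mu|/2t$.

Next, $\phi(z)$ is a polynomial in $1/\mu$ with constant term $t$. At any of its
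zeros $\mu\int|\phi'|^2+2\sum_i\eta_i|\phi(z_i)|^2=0$, so that $\mu<0$. Hence
$\phi(z)=t\prod_k(1+c_k/\mu)$ with $c_k>0$, and $|\phi(z)|\ge t$. Finally,
(\ref{psi}) gives $|\psi_z'(\lambda+B')|\le\sqrt2\,|\psi_z'(|\lambda|)|$ for
${\rm Re}\,\lambda\ge0$. With these estimates (\ref{Frep}) yields
\beq
|F|\le\sqrt2\int_0^zdt\,\frac{|\mu|}{2t^2}\left|\psi_z'(|\mu|/2t)\right|
=\sqrt2\,\psi_z(|\mu|/2z)\,.
\eeq

Thus $F$ is analytic for ${\rm Re}\,\mu>0$, continuous up to the imaginary axis
except at the origin, and $O(|\mu|^{-\delta})$. It is real for $\mu>0$.
Integrate $F(z,\mu)/(\mu^2-M^2)$ around the right half-plane. The large arc and
the small arc at the origin do not contribute, and we get
\beq
F(z,M)=\frac2\pi\int_0^\infty dM'\,\frac{M\,{\rm Re}\,F(z,-iM')}{M^2+M'^2}\,.
\eeq
At fixed $x$ neither $\epsilon$ nor $v$ depends on $E$, so this is (\ref{Poisson}).

\renewcommand{\theequation}{B\arabic{equation}}
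\setcounter{equation}{0}
\section*{Appendix B: Derivation of the bounds}
Now $\mu>0$, and we write $\psi=\psi_z$ and $U_0=\mu/2z$. Eq.~(\ref{hrep}) is an
average over $t=\min(z,\mu/2B)$, where $B$ is an independent copy of $B'$.
Put $U=\mu/2t=\max(U_0,B)$. Eq.~(\ref{phi}) is the Euler equation of a positive
quadratic form, whose minimum is $\lambda_t$. After rescaling the coordinate,
$\lambda_t=\Lambda(U,t)$, where
\beq
\Lambda(U,t)=\min_\chi\left[U\int_0^1\chi'(\sigma)^2d\sigma+
\sum_{z_i<z}\eta_i\,\chi^2\!\left(\frac{z-z_i}{t}\right)\right]
\label{var}
\eeq
with $\chi(0)=1$ and $\chi(\sigma)=0$ for $\sigma\ge1$. The full rate and its first
order in opacity are
\beq
F=\av{\psi(\Lambda(U,t)+B')},\qquad F^{(1)}=\av{\psi(U+B')}.
\label{rates}
\eeq
The mass enters only through the distribution (\ref{B}) of $B$ and $B'$.

For each configuration of the points $\Lambda$ has four properties.
\begin{enumerate}
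\item[(a)] $\Lambda(U,t)\ge U$, and $\Lambda(U+Y,t)\ge\Lambda(U,t)+Y$ for $Y\ge0$,
because $\int\chi'^2\ge1$.
\item[(b)] $\Lambda(kU,t)\le k\Lambda(U,t)$ for $k\ge1$, because $\eta_i>0$.
\item[(c)] At fixed $U$, $\Lambda$ does not decrease with $t$. Indeed, $\phi$ is
increasing, so the minimizer $\chi$ is decreasing. Using it as a trial function
at a smaller $t$ lowers each term of the sum.
\item[(d)] At fixed $\mu$, $\Lambda(\mu/2t,t)$ does not increase with $t$. In the
original coordinate the form is unchanged, and the set of trial functions grows.
\end{enumerate}

{\it Lower bound.} Write (\ref{rates}) for a light quark at $\mu'=2zA$. Its
variables are $U'=\max(A,B_q)$, $t'=zA/U'$ and $B_q'$. By (\ref{A}) and (\ref{B}),
for each value of $Y$,
\beq
{\rm Prob}(U'\le a)=\exp\left[-\frac{\epsilon_Q^2}{4(a-Y)}\right],\qquad a\ge U_0+Y\,.
\eeq
So $U=U'-Y$ is independent of $Y$ and is distributed as the heavy quark variable
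$\max(U_0,B_Q)$. By (\ref{Y}), $Y+B_q'$ is distributed as $B_Q'$. Hence $U'+B_q'$
is distributed as $U+B_Q'$, which proves $\T F_q^{(1)}=F_Q^{(1)}$.

For the full rate we use $A\ge U_0+Y$ and $U\ge U_0$, which give
\beq
t'\ge z\,\frac{U_0+Y}{U+Y}\ge z\,\frac{U_0}{U}=t\,.
\eeq
Then (c) and (a) imply
\beq
\Lambda(U',t')+B_q'\ge\Lambda(U,t)+Y+B_q'\,.
\eeq
Applying the decreasing function $\psi$ and averaging, we find $\T F_q\le F_Q$.

{\it First upper bound.} Write $B=\epsilon^2/4e_1$ and $B'=\epsilon^2/4e_2$, with
the same $e_{1,2}$ for both masses. As $\epsilon$ grows, $B'$ grows and $t$ does
not. By (d) the argument of $\psi$ grows, and so $F_Q\le F_q\le F_0$.

{\it Second upper bound.} Let $\phi$ be the solution with $t=z$, and let
$y=\phi(z)/\phi'(z)\le z$. Then $\Lambda(U_0,z)=U_0z/y$, and $y$ is independent of
$B$ and $B'$. Properties (c) and (b) give
\beq
\Lambda(U,t)+B'\le\frac zy\,(U+B')=\frac{\Lambda(U_0,z)}{w}\,,\qquad
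w=\frac{U_0}{U+B'}\,.
\eeq
This $w$ is the variable of (\ref{w}) with $\xi=\kappa z$. Applying (\ref{scale})
to the two forms of the right side, we get for any mass
\beq
F\ge\av{y/z}F^{(1)}\,,\qquad F\ge W(\kappa z)F_0\,.
\label{two}
\eeq
The second inequality, together with $F_0\ge F_q$, proves (\ref{crude}).

It remains to bound $y$. At a point $z_i$ the derivative $\phi'$ is multiplied by
$1+\eta_i/\lambda$, where $\lambda$ is taken just before the point. By (\ref{psi})
and (\ref{rates}), therefore, $\av{\ln\phi'(z)}=\int_0^zF_0\,dz'$. Also
$y=\int_0^zdz'\,\phi'(z')/\phi'(z)$. Since $\ln\int e^X$ is convex in $X$, Jensen's
inequality gives
\beq
\av{\ln y}\ge\ln\int_0^zdz'\exp\left[-\int_{z'}^zF_0\,dz''\right]\ge\ln\frac zZ\,.
\label{lny}
\eeq
In the last step we used $F_0\le F_q/W$ from (\ref{two}). Hence $\av{y/z}\ge1/Z$,
and (\ref{two}) gives $F_q^{(1)}\le ZF_q$ at every $\mu$. Property (a) gives
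$F_Q\le F_Q^{(1)}$. Thus
\beq
F_Q\le F_Q^{(1)}=\T F_q^{(1)}\le\T(ZF_q)\,,
\eeq
which completes the proof of (\ref{main}).

\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C: Formulas for power-law spectra}
In (\ref{w}) one has $1/w=1/t_1+1/t_2$ with $t_1=\min(1,e_1/\xi)$ and $t_2=e_2/\xi$.
Integration by parts in both variables gives
\beq
\av{w^s}=s(s+1)\int_0^1dt_1\int_0^\infty dt_2\,
\frac{(t_1t_2)^s}{\tau^{s+2}}\,e^{-\xi\tau}\,,\qquad\tau=t_1+t_2\,.
\label{ws}
\eeq
For $s=1$ the substitution $\tau=t_1\sigma$ leads to (\ref{W}). At $\xi=0$ the
integrand is a normalized distribution, with the moments
\beq
\av{\tau^k}=\frac{s(s+1)}{s+k}\,{\rm B}(1+s,1-k)\,,\qquad -s<k<1\,.
\label{mom}
\eeq

We now derive (\ref{width}), with $\epsilon_q=0$. The convexity of $\psi$ in
$\ln\lambda$ and (\ref{lny}) give $F_q(z,\mu_*)\ge\psi(Z(z,\mu_*)\mu_*/2z)$ for any
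$\mu_*$. For the law (\ref{power}), Jensen's inequality in (\ref{Z}) gives
\beq
Z(z,\mu_*)\le Z_1\equiv\exp\left[\frac{\beta I_q(z,\mu)}{1+\beta}\right],
\qquad\mu_*\ge\mu\,.
\eeq
Fix $B$ and $B'$, and average over the points. By (d) and (a), the heavy quark rate
is at most $F_q(z,\mu)$ and at most $\psi(\mu/2wz)$. If $wZ_1\le1$, choose
$\mu_*=\mu/(wZ_1)$. The second quantity is then at most
$F_q(z,\mu_*)=(wZ_1)^sF_q(z,\mu)$. If $wZ_1>1$, the first quantity obeys the same
bound. Hence
\beq
F_Q\le e^{\gamma I_q(z,\mu)}\av{w^s}F_q\,.
\eeq
We integrate over $z$, using $F_q\,dz=dI_q$. The first factor increases with $z$
and the second decreases, so Chebyshev's integral inequality gives (\ref{width}).

In the soft gluon approximation we put $\mu=-iEx$ and $\epsilon_Q=mx$, replace
$(1-x)^N$ by $e^{-Nx}$, and extend the $x$-integral to infinity. Then
$e^{-\xi\tau}=e^{-ibNx}$ with $b=\zeta\tau z/L$, and the integral needed in
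(\ref{S}) is
\beq
\fl \int_0^\infty\frac{dx}{x^{1+s}}\left(1-e^{-Nx}\right)e^{-ibNx}
=\frac{\Gamma(1-s)N^s}{s}\left[(1+ib)^s-(ib)^s\right].
\eeq
The factor $\mu^{-s}$ supplies the phase $e^{i\pi s/2}$. Taking the real part and
dividing by its value at $b=0$, we obtain
\beq
r=\av{g(\zeta\tau z/L)},\qquad
g(b)=\frac{{\rm Re}\,(i-b)^s-b^s\cos\pi s}{\cos(\pi s/2)}\,.
\label{g}
\eeq
Here $\tau$ has the moments (\ref{mom}), and $z$ has the weight
$\beta z^{\beta-1}/L^\beta$.

The derivative $g'(b)$ has the sign of $-[{\rm Re}\,(i-b)^{s-1}+b^{s-1}\cos\pi s]$.
Since $\arg(i-b)<\pi$, for $s\le1/2$ we have
\beq
{\rm Re}\,(i-b)^{s-1}>-|i-b|^{s-1}\cos\pi s\ge-b^{s-1}\cos\pi s\,.
\eeq
So $g$ decreases from $g(0)=1$, and $r<1$. For any $s$,
\beq
g=1-\frac{\cos\pi s}{\cos(\pi s/2)}\,b^s+O\left(\min(b,b^s)\right).
\eeq
The distribution of $\tau$ falls as $\tau^{-2}$, so the remainder averages to
$O(\zeta\ln\zeta)$. Eq.~(\ref{mom}) with $k=s$ then gives (\ref{order}).

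For $s=\beta=1/2$ one has $g=(\sqrt{1+b^2}-b)^{1/2}$. Combining its Mellin
transform with (\ref{mom}), we get
\beq
\fl r=\frac{3}{32}\int\frac{dk}{2\pi i}\,(2\zeta)^k\,
\frac{\Gamma(-k)\,\Gamma(\frac14+\frac k2)\,{\rm B}(\frac32,1-k)}
{\Gamma(\frac54-\frac k2)\,(k+\frac12)^2}\,,\qquad-\frac12<{\rm Re}\,k<0\,.
\eeq
The simple pole at $k=0$ and the double pole at $k=1$ give (\ref{small}).
The triple pole at $k=-1/2$ gives (\ref{large}), and the next pole on the left is
at $k=-5/2$.

\end{document}
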